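\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title[A Moment Approach to Self-Similar Markov Processes]{A Moment Approach to Symmetric Real-Valued Self-Similar Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"oring classified the symmetric self-similar Markov processes on $\R$ that never jump away from the origin and leave it continuously, and he represented them by a jump-type SDE. We give a short proof of his theorem. The transition kernel is written down explicitly and verified separately on odd and on even functions. Uniqueness and the necessity of the Cram\'er type condition both follow from one scaling identity for first passage times. The proof needs no approximating processes, no excursion or fluctuation theory, and no earlier result on starting a self-similar process from zero.
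\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{The Classification Problem in the Symmetric Case}
Let $Z$ be the coordinate process on the Skorokhod space $\D$ of real c\`adl\`ag paths, with shifts $\theta_t$ and natural filtration $\cF_t=\sigma(Z_s:s\le t)$. Put
\[
T_0=\inf\{t\ge0:Z_t=0\},\qquad \tau_r=\inf\{t\ge 0:|Z_t|>r\}.
\]
A \emph{symmetric self-similar Markov process} is a family of laws $(P^z)_{z\in\R}$ on $\D$, with $P^z(Z_0=z)=1$, which is strong Markov for $(\cF_t)$ and has the property that
\begin{equation}\label{scaling}
(cZ_{t/|c|})_{t\ge0}\text{ under $P^z$ has law }P^{cz},\qquad c\neq0,\ z\in\R.
\end{equation}
As in \cite{D}, we impose the assumption
\[
\textbf{(A)}\qquad P^z\big(|Z_t|\le|Z_{t-}|\text{ for all }t>0\big)=1,\qquad z\ne0 .
\]
The process \emph{leaves zero continuously} if zero is not a trap and, $P^0$-almost surely, there is no $t>0$ with $Z_{t-}=0\neq Z_t$. The problem is to list all such processes. We first recall what is known before and after the time $T_0$.

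\subsubsection*{(I) Processes Trapped at Zero}
A \emph{quintuple} $(a,\sigma^2,\Pi,q,V)$ consists of the triplet $(a,\sigma^2,\Pi)$ of a L\'evy process $\xi$ without positive jumps, a rate $q\geq 0$ at which $\xi$ is sent to $-\infty$, and a finite measure $V$ on $[-1,0)$. Let $(s_i,u_i)$ be the atoms of a Poisson random measure with intensity $ds\otimes V(du)$, independent of $\xi$. Define
\[
\cE_s=e^{\xi_s}\prod_{s_i\le s}u_i,\qquad \zeta=\int_0^\infty|\cE_s|\,ds,\qquad
\varphi(t)=\inf\Big\{s:\int_0^s|\cE_v|\,dv>t\Big\}.
\]
Since $\log|\cE|$ is a possibly killed L\'evy process, either $\zeta=\infty$ almost surely, or $\zeta<\infty$ and $\cE_s\to0$ almost surely \cite[Theorem 1]{BY3}. With $\cE_\infty=0$, set
\[
Y^z_t=z\,\cE_{\varphi(t/|z|)}\quad(z\ne0),\qquad Y^0_t=0 .
\]
The process $Y^z$ is absorbed at zero at time $\zeta_z=|z|\zeta$, where $\zeta_0=0$.

\begin{theorem}[Lamperti--Kiu representation]\label{LK}
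The map from a quintuple to the laws of $(Y^z)_{z\in\R}$ is a bijection onto the symmetric self-similar Markov processes that satisfy \textbf{(A)} and are trapped at zero.
\end{theorem}

This goes back to Lamperti \cite{L}, Chybiryakov \cite{C} and Chaumont, Pant\'i and Rivero \cite[Theorem 6]{CPR}. For the form that includes killing, see \cite[Section 2]{ACGZ} and \cite[Section 1.2]{DDK}. The \emph{Lamperti--Kiu quintuple} of a process that need not be trapped is, by definition, the quintuple of $(Z_{t\wedge T_0})_{t\ge0}$.

\subsubsection*{(II) Processes That Leave Zero}
Theorem \ref{LK} gives no information about $P^0$. For non-negative processes that hit zero, Rivero \cite{R1,R2} and Fitzsimmons \cite{F} showed by excursion theory that a continuous exit is possible exactly under a Cram\'er condition. Entrance from zero for those that do not hit zero was settled in \cite{CC,CKPR,BS}. Real-valued counterparts, which need neither symmetry nor \textbf{(A)}, came after \cite{D}. Pant\'i, Pardo and Rivero \cite{PPR} treat the first regime through excursion measures. Dereich, D\"oring and Kyprianou \cite{DDK} treat the second through Kuznetsov measures and fluctuation theory for Markov additive processes.

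\subsection{Main Result}
Given a quintuple, define for integers $n\ge1$ the numbers $\Psi(n)=\log E[e^{n\xi_1}]$ and
\[
\psi(n)=\Psi(n)+\int(|u|^n-1)\,V(du),\qquad \chi(n)=\Psi(n)+\int(u^n-1)\,V(du).
\]
Let $\bar\Pi$ be the measure on $[-1,1)$ obtained by adding $V$, $q\delta_0$ and the image of $\Pi$ under $y\mapsto e^y$. The equation studied in \cite{D} is
\begin{equation}\label{SDE}
\begin{split}
Z_t=z&+\chi(1)\int_0^t\sign(Z_s)\,ds+\sigma\int_0^t\sqrt{|Z_s|}\,dB_s\\
&+\int_0^t\int_0^{1/|Z_{s-}|}\int_{[-1,1)}Z_{s-}(u-1)\,(\cN-\cN')(ds,dr,du),\qquad t\ge0 .
\end{split}
\end{equation}
It is driven by a Brownian motion $B$ and an independent Poisson random measure $\cN$ with intensity $\cN'=ds\otimes dr\otimes\bar\Pi(du)$. Parts (I) and (II) below are the main theorem of \cite{D}. Part (III) is the formula on which our proof rests.

\begin{theorem}\label{main}
\textbf{(I)} Passing to the Lamperti--Kiu quintuple is a bijection from the symmetric self-similar Markov processes that satisfy \textbf{(A)} and leave zero continuously onto the quintuples with
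\begin{equation}\label{cond}
\psi(1)=\Psi(1)+\int_{[-1,0)}(|u|-1)\,V(du)>0 .
\end{equation}

\textbf{(II)} For such a process and every $z\in\R$, the law $P^z$ is that of a weak solution to \eqref{SDE} which spends no time at zero.

\textbf{(III)} Under $P^z$, the variable $Z_t$ is distributed as
\begin{equation}\label{W}
W^z_t=Y^z_t+(t-\zeta_z)^+S,
\end{equation}
where $S$ is independent of $\cE$ and has the unique symmetric law with
\begin{equation}\label{S}
E|S|^n=\frac{\psi(1)\cdots\psi(n)}{n!},\qquad n\ge1 .
\end{equation}
\end{theorem}

We take $\sign(0)=0$, whereas \cite{D} takes $\sign(0)=-1$. The choice does not matter for a solution that spends no time at zero.

\begin{rem}\label{filtration}
The filtration in the strong Markov property is left implicit in \cite{D}. We use the natural one, and in one case this is unavoidable. If $V=0$ and $\zeta=\infty$, the process started from zero picks a sign at once and keeps it, so Blumenthal's zero-one law fails. In every other case the process is also strong Markov for $(\cF_{t+})$; see Proposition \ref{plus}.
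\end{rem}

\subsection{Connection to Earlier Proofs}
The construction in \cite{D} solves truncated equations that restart near zero and proves tightness. A singular application of It\=o's formula then shows that limit points spend no time at zero, which allows passage to the limit in the discontinuous drift. Necessity of \eqref{cond} is deduced from the theory of non-negative processes recalled above. Here we check directly that \eqref{W} defines a transition function, and that no other one is possible.

Several ingredients are borrowed. The recursion behind \eqref{S} and the determinacy of these moments are due to Bertoin and Yor \cite{BY2} for positive processes that avoid zero; see \cite{CLP} for recent extensions. Barczy and D\"oring \cite{BD} extended the recursion to processes that hit zero by means of the SDE of \cite{DB}, and \cite{D} uses their result to identify marginals. They remark that a derivation directly from Lamperti's representation was not clear. Lemma \ref{passage} provides one, using mean exit times in the manner of Dynkin's characteristic operator. Exponentiating a generator on polynomials is the basic device of \cite{CKT}. Lemma \ref{entrance} applies to polynomials the classical maximum principle argument for resolvents \cite[Chapter 4]{EK}; resolvent criteria for positivity on polynomials are studied in \cite{DS}. Finally, the separation of odd and even functions is the reflection principle, used in the same way for the semigroup of Walsh's Brownian motion in \cite{BPY}.

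\subsection*{Organization of the Article}
Section \ref{S1} draws some consequences from scaling and from Theorem \ref{LK}. Section \ref{S2} constructs the process and obtains the SDE. Section \ref{S3} proves necessity and uniqueness.

\section{Proofs}

Besides Theorem \ref{LK} and basic facts on martingales and Markov processes, we use two textbook results.

\smallskip
\noindent\textbf{(M)} \emph{The moment problem} \cite[Chapters 3 and 4]{Sch}. A linear functional on real polynomials which is non-negative on every polynomial that is non-negative on $[0,\infty)$ is integration against a measure on $[0,\infty)$. A finite measure on $\R$ that integrates $e^{\varepsilon|x|}$ for some $\varepsilon>0$ is determined by its moments.

\smallskip
\noindent\textbf{(W)} \emph{Martingale problems and weak solutions} \cite[Theorems II.2.42 and III.2.26]{JS}. Let $F$ be a $\sigma$-finite measure on $\R^2$. Let $\beta,\gamma,\delta$ be Borel functions such that $\beta$, $\gamma$ and $\int\delta(\cdot,v)^2F(dv)$ are locally bounded on $\R$, and put
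\[
Lf(x)=\beta(x)f'(x)+\tfrac12\gamma(x)^2f''(x)+\int\big(f(x+\delta(x,v))-f(x)-\delta(x,v)f'(x)\big)F(dv).
\]
Suppose that $Z$ is c\`adl\`ag and that $f(Z_t)-\int_0^tLf(Z_s)\,ds$ is a martingale for all $f(x)=e^{i\lambda x}$, $\lambda\in\R$. Then $Z$ has the law of a weak solution to
\[
dZ_t=\beta(Z_t)\,dt+\gamma(Z_t)\,dB_t+\int\delta(Z_{t-},v)\,(\cN-\cN')(dt,dv),\qquad \cN'=dt\otimes F .
\]

\subsection{Consequences of the Lamperti--Kiu Representation}\label{S1}
We begin with a standard consequence of scaling.

\begin{lemma}\label{away}
Let $(P^z)$ be a Markov family on $\D$ satisfying \eqref{scaling}. Then $z\mapsto P^z$ is weakly continuous on $\R\setminus\{0\}$, and the Markov property holds at every $(\cF_{t+})$-stopping time $T$ on the event $\{T<\infty,\,Z_T\neq0\}$.
\end{lemma}

\begin{proof}
The law $P^z$ is the image of $P^1$ under $\omega\mapsto z\omega(\cdot/|z|)$, and this path depends continuously on $z\neq0$ in $\D$. Let $T_k\downarrow T$ be the dyadic approximations with $T_k>T$, so that $\theta_{T_k}\omega\to\theta_T\omega$ in $\D$. Let $H$ be bounded and continuous on $\D$, and let $A\in\cF_{T+}$ be contained in the stated event. Then we may pass to the limit in $E^z[H\circ\theta_{T_k};A]=E^z[E^{Z_{T_k}}[H];A]$.
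\end{proof}

In particular, the choice of filtration is immaterial for processes trapped at zero. From now on fix a quintuple. Put $\cA f(0)=0$ and, for $x\ne0$,
\begin{equation}\label{A}
\begin{split}
\cA f(x)={}&\chi(1)\sign(x)f'(x)+\frac{\sigma^2}2|x|f''(x)\\
&+\frac1{|x|}\int\big(f(ux)-f(x)-(u-1)xf'(x)\big)\,\bar\Pi(du).
\end{split}
\end{equation}
This is the operator $L$ that \textbf{(W)} attaches to \eqref{SDE}, with $F=dr\otimes\bar\Pi(du)$ and $\delta(x,(r,u))=x(u-1)\1_{\{r|x|\le1\}}$, $r>0$. Note that $\int(u-1)^2\,\bar\Pi(du)<\infty$. The L\'evy--Khintchine formula for $\Psi(n)-n\Psi(1)$ gives
\begin{equation}\label{chi}
\chi(n)=n\chi(1)+\frac{\sigma^2}2n(n-1)+\int\big(u^n-1-n(u-1)\big)\,\bar\Pi(du).
\end{equation}
Together with $\psi(n)-\chi(n)=\int(|u|^n-u^n)\,\bar\Pi(du)$, this shows that
\begin{equation}\label{powers}
\cA x^n=\chi(n)\frac{x^n}{|x|},\qquad \cA|x|^n=\psi(n)|x|^{n-1},\qquad x\neq0,\ n\ge1 .
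\end{equation}
By Taylor's formula there is a constant $C>0$ such that, for $f\in C^2(\R)$ and $n\ge1$,
\begin{equation}\label{taylor}
|\cA f(x)|\le C\sup_{|y|\le|x|}\big(|f'(y)|+|x||f''(y)|\big),\qquad |\psi(n)|\le Cn^2 .
\end{equation}
Throughout, $0^0=1$. All the integrability we need comes from one induction. If $m_n\ge0$ are measurable functions with $m_0=1$ and $m_n(t)\le|z|^n+|\psi(n)|\int_0^tm_{n-1}(s)\,ds$ for $n\geq1$, then
\begin{equation}\label{bound}
m_n(t)\le n!\,(|z|+Ct)^n .
\end{equation}
Indeed, the bound for $n-1$ gives $m_n(t)\le|z|^n+n!\,\big((|z|+Ct)^n-|z|^n\big)$.

\begin{lemma}\label{dynkin}
Let $f(x)=x^n$ or $f(x)=|x|^n$, with $n\ge1$. Then
\begin{equation}\label{dynY}
Ef(Y^z_t)=f(z)+\int_0^tE\,\cA f(Y^z_s)\,ds .
\end{equation}
Moreover, with $\tau_2$ the passage time of $Y^1$,
\begin{equation}\label{slope}
\lim_{t\downarrow0}\frac{Ef(Y^1_{t\wedge\tau_2})-1}{t}=\cA f(1).
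\end{equation}
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Put $\kappa=\cA f(1)$, which is $\chi(n)$ or $\psi(n)$. The exponential formula for Poisson measures gives $Ef(\cE_s)=e^{\kappa s}$. Since $f$ is multiplicative and $\cE$ has stationary independent multiplicative increments, the process $f(z\cE_s)-\kappa\int_0^sf(z\cE_v)\,dv$ is a martingale. For $r>|z|$, stop it at
\[
\rho=\varphi(t/|z|)\wedge\inf\{s:|z\cE_s|>r\}.
\]
The stopped martingale is bounded by $r^n+|\kappa|r^{n-1}t$, because $|\cE|$ has no upward jumps and $\int_0^\rho|z\cE_v|\,dv\le t$. If $\rho=\infty$, then $\zeta<\infty$ and $\cE_s\to0$. Optional stopping and the substitution $ds=|z\cE_v|\,dv$ therefore give
\[
Ef(Y^z_{t\wedge\tau_r})=f(z)+E\int_0^{t\wedge\tau_r}\cA f(Y^z_s)\,ds .
\]
Bounded convergence yields \eqref{slope}. Taking $f=|x|^n$, we see that \eqref{bound} applies to $m_n(t)=E|Y^z_{t\wedge\tau_r}|^n$. All moments are thus bounded uniformly in $r$, and letting $r\to\infty$ gives \eqref{dynY}.
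\end{proof}

\subsection{Construction of the Process}\label{S2}
In this section we assume $\psi(1)>0$. Define a linear operator $G$ on polynomials by
\[
G1=0,\qquad Gx^n=\psi(n)x^{n-1}.
\]
It lowers the degree, so the series for $e^{tG}p$ and $(I-hG)^{-1}p$ are finite sums.

\begin{lemma}\label{entrance}
There is a unique symmetric law satisfying \eqref{S}.
\end{lemma}

\begin{proof}
Suppose that a polynomial $g$ attains its minimum over $[0,\infty)$ at $x_0$. We claim that $Gg(x_0)\ge0$. If $x_0=0$, then $Gg(0)=\psi(1)g'(0)\ge0$. If $x_0>0$, then $Gg(x_0)=\cA f(x_0)$ for $f(x)=g(|x|)$, by \eqref{powers}. As $x_0$ is a global minimum of $f$, every term in \eqref{A} is non-negative.

Now let $p$ be a polynomial with $p\ge0$ on $[0,\infty)$, and let $h>0$. The polynomial $g=(I-hG)^{-1}p$ has the same leading term as $p$, so it attains its minimum over $[0,\infty)$ at some $x_0$. There $g(x_0)=p(x_0)+hGg(x_0)\ge0$. Thus $(I-hG)^{-1}$ preserves non-negativity on $[0,\infty)$, and so does $e^G=\lim_k(I-G/k)^{-k}$.

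By \textbf{(M)}, the functional $p\mapsto(e^Gp)(0)$ is given by a probability measure on $[0,\infty)$. Its $n$th moment is $\psi(1)\cdots\psi(n)/n!$. This is at most $C^nn!$, so the measure has an exponential moment and is determined by its moments. Attach an independent fair sign to obtain $S$.
\end{proof}

Let $P_t(z,\cdot)$ be the law of the variable $W^z_t$ in \eqref{W}. Thus $W_t^z=Y_t^z$ for $t<\zeta_z$, and $W_t^z=(t-\zeta_z)S$ for $t\ge\zeta_z$.

\begin{lemma}\label{kernel}
The kernels $P_t$ have the following properties.
\begin{itemize}
\item[\textbf{(a)}] $P_sP_t=P_{s+t}$.
\item[\textbf{(b)}] $P_tf=f+\int_0^tP_s\cA f\,ds$ if $f$ is a polynomial or $f(x)=e^{i\lambda x}$ with $\lambda\in\R$.
\item[\textbf{(c)}] $P(S=0)=0$, and $\int_0^\infty P_t(z,\{0\})\,dt=0$ for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S$ is symmetric, odd functions see only the absorbed process:
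\begin{equation}\label{odd}
P_tf(z)=Ef(Y^z_t)\qquad\text{for odd $f$ of polynomial growth.}
\end{equation}
To handle even functions we compute $m_n(t)=E|W^z_t|^n$. By \eqref{dynY},
\[
E\big[|W^z_t|^n;t<\zeta_z\big]=|z|^n+\psi(n)\int_0^tE\big[|W^z_s|^{n-1};s<\zeta_z\big]\,ds .
\]
Since $nE|S|^n=\psi(n)E|S|^{n-1}$, we also have
\[
E\big[|W^z_t|^n;t\ge\zeta_z\big]=\psi(n)\int_0^tE\big[|W^z_s|^{n-1};s\ge\zeta_z\big]\,ds .
\]
Adding the two identities gives
\begin{equation}\label{even}
m_n(t)=|z|^n+\psi(n)\int_0^tm_{n-1}(s)\,ds .
\end{equation}
The functions $t\mapsto(e^{tG}x^n)(|z|)$ obey the same recursion. Hence $Ep(|W^z_t|)=(e^{tG}p)(|z|)$ for all polynomials $p$. Also, by \eqref{bound}, for fixed $t$ and $z$ there is $\varepsilon>0$ with
\begin{equation}\label{exp}
\sup_{s\le t}Ee^{\varepsilon|W^z_s|}<\infty .
\end{equation}

\textbf{(a)} Since $e^{sG}e^{tG}=e^{(s+t)G}$, the laws $P_sP_t(z,\cdot)$ and $P_{s+t}(z,\cdot)$ have the same absolute moments. By \eqref{exp} and \textbf{(M)}, they agree on bounded even functions. If $f$ is bounded and odd, so is $P_tf$. The two laws then agree on $f$ by \eqref{odd} and the Markov property of $Y$.

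\textbf{(b)} Constants are trivial. For $f=x^n$ with $n\geq 2$ even, the claim is \eqref{even}. For $n$ odd, both $f$ and $\cA f$ are odd, and the claim is \eqref{dynY} combined with \eqref{odd}. Now let $e_w(x)=e^{wx}$ for $w\in\mathbb C$. By \eqref{taylor}, the function $\cA e_w(x)=\sum_nw^n\cA x^n/n!$ is entire in $w$, with modulus at most $C(|w|+|w|^2|x|)e^{|x\operatorname{Re}w|}$. By \eqref{exp},
\[
w\longmapsto P_te_w(z)-e_w(z)-\int_0^tP_s\cA e_w(z)\,ds
\]
is therefore holomorphic in the strip $|\operatorname{Re}w|<\varepsilon$ and may be differentiated under the integrals. Its Taylor coefficients at $0$ vanish by the polynomial case. So it vanishes on the whole strip, which contains the imaginary axis.

\textbf{(c)} Let $\pi=P(S=0)$. For $t>0$,
\[
P_t(z,\{0\})=\pi P(\zeta_z<t)+P(\zeta_z=t),
\]
and this tends to $\pi\1_{\{z=0\}}$ as $t\downarrow0$. By (a), $\pi=P_{1+t}(0,\{0\})=E\,P_t(S,\{0\})\to\pi^2$. Since $E|S|=\psi(1)>0$, we conclude that $\pi=0$. Hence $P_t(z,\{0\})=P(\zeta_z=t)$, which is zero for all but countably many $t$.
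\end{proof}

\begin{proposition}\label{exist}
The kernels $P_t$ are the transition function of a symmetric self-similar Markov process $(P^z)$ that satisfies \textbf{(A)}, leaves zero continuously and has the given quintuple. Each $P^z$ is the law of a weak solution to \eqref{SDE} that spends no time at zero.
\end{proposition}

\begin{proof}
\textbf{Step 1: Paths and scaling.} Take a Markov process $X$ with transition function $(P_t)$ and $X_0=z$. Lemma \ref{kernel}(b) with $f(x)=x$ shows that $X_t+|\chi(1)|t$ is a submartingale. So $X$ almost surely has finite one-sided limits along the rationals. Since $W^x_t\to x$ as $t\downarrow0$ for every $x$, the process $X$ is right-continuous in probability. Its right limits thus form a c\`adl\`ag modification, whose law we call $P^z$. This Markov family satisfies \eqref{scaling}, because
\[
cW^z_{t/|c|}=Y^{cz}_t+(t-\zeta_{cz})^+\sign(c)S
\]
has the same law as $W^{cz}_t$.

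\textbf{Step 2: The SDE.} By the Markov property, $f(Z_t)-\int_0^t\cA f(Z_s)\,ds$ is a $P^z$-martingale for each $f$ in Lemma \ref{kernel}(b). By \textbf{(W)}, $P^z$ is the law of a weak solution to \eqref{SDE}. It spends no time at zero by Lemma \ref{kernel}(c). Every jump of a solution has the form $Z_t=uZ_{t-}$ with $|u|\le1$. So \textbf{(A)} holds and zero is left continuously.

\textbf{Step 3: The quintuple.} By Lemma \ref{away}, the absorbed process $(Z_{t\wedge T_0})$ is strong Markov. By Theorem \ref{LK} it has some quintuple, with exponents $\tilde\chi(n)$, say. Stopping the martingale of Step 2 for $f=x^n$ gives
\[
E^1Z^n_{t\wedge\tau_2\wedge T_0}-1=\chi(n)\,E^1\int_0^{t\wedge\tau_2\wedge T_0}\frac{Z_s^n}{|Z_s|}\,ds .
\]
Divide by $t$ and let $t\downarrow0$. By \eqref{slope}, $\tilde\chi(n)=\chi(n)$ for all $n\ge1$. These numbers determine the quintuple. Indeed, by \eqref{chi}, the second differences of $0,\chi(1),\chi(2),\dots$ are the moments of the finite measure $\sigma^2\delta_1+(u-1)^2\bar\Pi(du)$ on $[-1,1]$. This fixes $\sigma^2,\Pi,q$ and $V$, and then $\chi(1)$ fixes $a$.

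\textbf{Step 4: The strong Markov property.} Suppose first that $\zeta<\infty$, and let $f$ be bounded and continuous. Solutions to \eqref{SDE} have no fixed jump times, so $P_tf$ is continuous away from zero by Lemma \ref{away}. It is continuous at zero because $W^z_t\to tS$ almost surely as $z\to0$. A right-continuous Markov process whose semigroup preserves the bounded continuous functions is strong Markov, even for $(\cF_{t+})$.

Suppose next that $\zeta=\infty$. By Step 3, zero is never hit from $z\neq0$. Under $P^0$ we have $Z_t\ne0$ almost surely for each $t>0$, since $S\ne0$. By the Markov property this holds simultaneously for all $t>0$. So Lemma \ref{away} covers any stopping time $T$ except on $\{T=0\}$. If $T$ is an $(\cF_t)$-stopping time and $A\in\cF_T$, then $A\cap\{T=0\}$ belongs to the trivial $\sigma$-field $\cF_0$, and there is nothing to prove on this event.
\end{proof}

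\subsection{Proof of Theorem \ref{main}}\label{S3}
We no longer assume \eqref{cond}. The next lemma gives both its necessity and the uniqueness of the process.

\begin{lemma}\label{passage}
Let $(P^z)$ be a symmetric self-similar Markov process that satisfies \textbf{(A)} and leaves zero continuously, and let $\psi$ be computed from its quintuple. Then $E^0\tau_1<\infty$ and $\psi(1)E^0\tau_1=1$. In particular $\psi(1)>0$. Moreover, $Z_t$ has the law of $tS$ under $P^0$.
\end{lemma}

\begin{proof}
Under $P^0$ there is no jump from zero. An upward jump of $|Z|$ from any other point is excluded by \textbf{(A)} and the Markov property at rational times. So $|Z|$ has no upward jumps under any $P^z$. For $|z|\le r$, it follows that $|Z|\le r$ on $[0,\tau_r]$, and that $|Z_{\tau_r}|=r$ when $\tau_r<\infty$.

\textbf{Step 1: $E^0\tau_1<\infty$.} Zero is not a trap, so by scaling $\eta=P^0(\tau_1<t_0)>0$ for some $t_0$. Let $0<|z|\le1$. To pass level $1$ from zero, the process must first visit $\pm z$ at time $\tau_{|z|}$. Lemma \ref{away} and symmetry thus give $P^z(\tau_1<t_0)\ge\eta$. The Markov property at multiples of $t_0$ yields $P^0(\tau_1\ge kt_0)\le(1-\eta)^k$.

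\textbf{Step 2: A martingale from scaling.} For $n\geq1$ put
\[
c_n=E^0\int_0^{\tau_1}|Z_s|^{n-1}\,ds\le E^0\tau_1<\infty .
\]
By scaling, the same expectation with $\tau_r$ in place of $\tau_1$ equals $c_nr^n$. Splitting that integral at $\tau_{|z|}$, and using Lemma \ref{away} and symmetry, we obtain
\begin{equation}\label{key}
E^z\int_0^{\tau_r}|Z_s|^{n-1}\,ds=c_n\big(r^n-|z|^n\big),\qquad|z|\le r .
\end{equation}
By \eqref{key} and the Markov property, the conditional expectation of $\int_0^{\tau_r}|Z_s|^{n-1}ds$ given $\cF_t$ is $\int_0^{t\wedge\tau_r}|Z_s|^{n-1}ds+c_n(r^n-|Z_{t\wedge\tau_r}|^n)$. Therefore
\begin{equation}\label{mart}
c_n|Z_{t\wedge\tau_r}|^n-\int_0^{t\wedge\tau_r}|Z_s|^{n-1}\,ds\quad\text{is a $P^z$-martingale for }|z|\le r .
\end{equation}

\textbf{Step 3: The constants.} They can be read off before the process reaches zero. Take $z=1$ and $r=2$ in \eqref{mart} and stop at $T_0$:
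\[
c_n\big(E^1|Z_{t\wedge\tau_2\wedge T_0}|^n-1\big)=E^1\int_0^{t\wedge\tau_2\wedge T_0}|Z_s|^{n-1}\,ds .
\]
Divide by $t$ and let $t\downarrow0$. By \eqref{slope}, $c_n\psi(n)=1$. Since $c_1=E^0\tau_1$, this proves the first assertion.

\textbf{Step 4: The moments.} With $z=0$, \eqref{mart} now gives
\[
E^0|Z_{t\wedge\tau_r}|^n=\psi(n)\,E^0\int_0^{t\wedge\tau_r}|Z_s|^{n-1}\,ds .
\]
By \eqref{bound}, all these moments are bounded uniformly in $r$. Letting $r\to\infty$, we find $E^0|Z_t|^n=\psi(n)\int_0^tE^0|Z_s|^{n-1}ds$. Hence $E^0|Z_t|^n=t^n\psi(1)\cdots\psi(n)/n!$. As $Z_t$ is symmetric under $P^0$, Lemma \ref{entrance} identifies its law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a process as in (I). By Lemma \ref{passage}, its quintuple satisfies \eqref{cond}, and $Z_t$ has the law of $tS$ under $P^0$. By \textbf{(A)}, the time $T_0$ almost surely equals $\inf\{t:Z_t=0\text{ or }Z_{t-}=0\}$, which is an $(\cF_t)$-stopping time. The strong Markov property at $T_0$ shows that $Z_t$ has the law of $W^z_t$ under $P^z$. This proves (III). It also shows that the quintuple determines the transition function, and hence the process. Proposition \ref{exist} shows that every quintuple satisfying \eqref{cond} occurs and that the corresponding process has property (II).
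\end{proof}

We finish by justifying Remark \ref{filtration}. This is not needed for Theorem \ref{main}.

\begin{proposition}\label{plus}
A process as in Theorem \ref{main} is strong Markov for $(\cF_{t+})$ if and only if $V\neq0$ or $\zeta<\infty$.
\end{proposition}

\begin{proof}
By Step 4 of the proof of Proposition \ref{exist}, we may assume $\zeta=\infty$, and the question is whether $\cF_{0+}$ is $P^0$-trivial. If $V=0$, then $\sign(Z_t)$ is constant for $t>0$. This is an $\cF_{0+}$-measurable fair sign, so the answer is no.

Let $V\ne0$. The passage times are finite by \eqref{key}. Put $h(r)=E^1\sign(Z_{\tau_r})$ for $r\ge1$, so that $E^z\sign(Z_{\tau_r})=\sign(z)h(r/|z|)$ for $0<|z|\le r$. Lemma \ref{away} gives $h(rr')=h(r)h(r')$, and hence $0\le h\le1$. If $h\equiv1$, then $Z_{\tau_r}$ always has the sign of the starting point. This contradicts the Markov property, because $P^1(Z_t<0,\,t\le\tau_r)>0$ for some $t$ and $r$. So $h(\rho)<1$ for some $\rho$.

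For $A\in\cF_{0+}$ and $r>0$, Lemma \ref{away} at time $\tau_{r\rho^{-k}}$ gives
\[
\big|E^0[\sign(Z_{\tau_r});A]\big|\le h(\rho)^k\longrightarrow0\qquad(k\to\infty).
\]
Thus $A$ is independent of $Z_{\tau_r}=\pm r$ and so, by Lemma \ref{away}, of $(Z_{\tau_r+t})_{t\ge0}$. Since $E^0\tau_r=r/\psi(1)$, we have $\tau_r\downarrow0$ as $r\downarrow0$. Hence $A$ is independent of $Z$, and so it is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ} L. Alili, L. Chaumont, P. Graczyk and T. \.Zak: Inversion, duality and Doob $h$-transforms for self-similar Markov processes. {\it Electron. J. Probab.} {\bf 22} (2017). arXiv:1601.08056.

\bibitem{BD} M. Barczy and L. D\"oring: On entire moments of self-similar Markov processes. {\it Stoch. Anal. Appl.} {\bf 31} (2013). arXiv:1203.4332.

\bibitem{BPY} M. Barlow, J. Pitman and M. Yor: On Walsh's Brownian motions. {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. {\bf 1372}, 275--293 (1989).

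\bibitem{BS} J. Bertoin and M. Savov: Some applications of duality for L\'evy processes in a half-line. {\it Bull. Lond. Math. Soc.} {\bf 43}, 97--110 (2011).

\bibitem{BY2} J. Bertoin and M. Yor: On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. {\it Ann. Fac. Sci. Toulouse Math. (6)} {\bf 11}, 33--45 (2002).

\bibitem{BY3} J. Bertoin and M. Yor: Exponential functionals of L\'evy processes. {\it Probab. Surv.} {\bf 2}, 191--212 (2005).

\bibitem{CC} M.-E. Caballero and L. Chaumont: Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. {\it Ann. Probab.} {\bf 34}, 1012--1034 (2006).

\bibitem{CKPR} L. Chaumont, A. Kyprianou, J. C. Pardo and V. Rivero: Fluctuation theory and exit systems for positive self-similar Markov processes. {\it Ann. Probab.} {\bf 40}, 245--279 (2012).

\bibitem{CLP} L. Chaumont, \L. Le\.zaj and Z. Palmowski: Moments of positive self-similar Markov processes. arXiv:2611.36691 (2026).

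\bibitem{CPR} L. Chaumont, H. Pant\'i and V. Rivero: The Lamperti representation of real-valued self-similar Markov processes. {\it Bernoulli} {\bf 19}, 2494--2523 (2013).

\bibitem{C} O. Chybiryakov: The Lamperti correspondence extended to L\'evy processes and semi-stable Markov processes in locally compact groups. {\it Stochastic Process. Appl.} {\bf 116}, 857--872 (2006).

\bibitem{CKT} C. Cuchiero, M. Keller-Ressel and J. Teichmann: Polynomial processes and their applications to mathematical finance. {\it Finance Stoch.} {\bf 16}, 711--740 (2012).

\bibitem{DDK} S. Dereich, L. D\"oring and A. E. Kyprianou: Real self-similar processes started from the origin. {\it Ann. Probab.} {\bf 45}, 1952--2003 (2017).

\bibitem{DS} P. J. di Dio and K. Schm\"udgen: $K$-positivity preservers and their generators. arXiv:2407.15654 (2024).

\bibitem{D} L. D\"oring: A jump-type SDE approach to real-valued self-similar Markov processes. {\it Trans. Amer. Math. Soc.} {\bf 367}, 7797--7836 (2015). We refer to the version arXiv:1206.3515.

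\bibitem{DB} L. D\"oring and M. Barczy: A jump type SDE approach to positive self-similar Markov processes. {\it Electron. J. Probab.} {\bf 17}, no. 94, 1--39 (2012).

\bibitem{EK} S. N. Ethier and T. G. Kurtz: {\sl Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{F} P. Fitzsimmons: On the existence of recurrent extensions of self-similar Markov processes. {\it Electron. Comm. Probab.} {\bf 11}, 230--241 (2006).

\bibitem{JS} J. Jacod and A. N. Shiryaev: {\sl Limit Theorems for Stochastic Processes.} Second edition, Springer, 2003.

\bibitem{L} J. Lamperti: Semi-stable Markov processes. I. {\it Z. Wahrsch. Verw. Gebiete} {\bf 22}, 205--225 (1972).

\bibitem{PPR} H. Pant\'i, J. C. Pardo and V. M. Rivero: Recurrent extensions of real-valued self-similar Markov processes. {\it Potential Anal.} {\bf 53} (2020). arXiv:1808.00129.

\bibitem{R1} V. Rivero: Recurrent extensions of self-similar Markov processes and Cram\'er's condition. {\it Bernoulli} {\bf 11}, 471--509 (2005).

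\bibitem{R2} V. Rivero: Recurrent extensions of self-similar Markov processes and Cram\'er's condition II. {\it Bernoulli} {\bf 13}, 1053--1070 (2007).

\bibitem{Sch} K. Schm\"udgen: {\sl The Moment Problem.} Graduate Texts in Mathematics {\bf 277}, Springer, 2017.

\end{thebibliography}
\end{document}
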